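\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\USA}{USA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\M}{M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathfrak{Q}}
\newcommand{\ti}{\mathsf t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
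\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exa*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weights of hermitian squares]{Weights of hermitian squares and the universal Procesi--Schacher conjecture in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noncommutative polynomial that is positive semidefinite on real $n\times n$ matrices is a weighted sum of hermitian squares, up to a central denominator and polynomial identities. The universal Procesi--Schacher conjecture predicts that the weights can be omitted. It was known to hold for $n=2$ and to fail for $n=3$. We show that it fails for every $n\ge3$, with $\tr(XX^{\ti})$ as a counterexample, and that the least possible number of weights is exactly $\lceil 2^{n-1}/n\rceil$. Under $m$ strict matrix inequalities the sharp bound is $\lceil 2^{n(m+1)-1}/n\rceil$.

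If the weights have to be central and $n$ is odd, their least number is the size of a smallest binary code of length $n-1$ and covering radius one. The complex and quaternionic forms of the conjecture are settled as well. The lower bounds come from leading monomials, and the upper bounds from signatures of hermitian forms.
\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem has two analogues for polynomials in matrix variables. A polynomial that is positive semidefinite on matrices of every size is a sum of hermitian squares, by Helton's theorem \cite{Hel}. For one fixed size $n$ the question belongs to the theory of central simple algebras with involution. There Procesi and Schacher \cite{PS} proved that every totally positive element is a sum of hermitian squares with weights. Their weights are the $2^{n^2}$ products of the entries in a diagonalization of the form $x\mapsto\tr(x^*x)$. They removed the weights for $n=2$ and asked whether this can always be done.

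For general algebras with involution, Klep and Unger \cite{KU} gave counterexamples. Astier and Unger \cite{AU2} later derived weighted representations from Pfister's local-global principle and answered a variant of the question. Positivity of polynomials is governed by one particular algebra, the universal one. Klep, \v{S}penko and Vol\v{c}i\v{c} \cite[Theorem A]{KSV} showed that weights are needed in this algebra for $n=3$. Their proof, which includes ideas of Tignol, uses a splitting of the algebra, an explicit transcendence basis of its center, and a semiordering. They point out that the algebra is not split for $n=4$ and leave that case open. We know of no later result for $n\ge4$, nor of any determination of the number of weights beyond $n=2$.

We answer both questions for all $n$. Fix $n\ge2$ and $g\ge1$, and let $\Xi_1,\dots,\Xi_g$ be generic real $n\times n$ matrices. The ring of central quotients of the algebra generated by the $\Xi_j$ and $\Xi_j^{\ti}$ is the {\bf universal central simple algebra with orthogonal involution} $\USA_n$. A symmetric $a\in\USA_n$ is {\bf totally positive} if $a(X)\succeq0$ at all $X\in\M_n(\R)^g$ where it is defined. Let $\cP$ be the set of totally positive elements. For symmetric $w_1,\dots,w_k$ put
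\[
\cQ(w_1,\dots,w_k)=\Big\{\sum_{j=1}^k\sum_i x_{ij}^{\ti}w_jx_{ij}\colon x_{ij}\in\USA_n\Big\}.
\]
We call the $w_j$ {\bf weights}. The element $1$ counts as a weight whenever it is used. The {\bf universal Procesi--Schacher conjecture} states that $\cP=\cQ(1)$.

\begin{exa*}
For $2\times2$ matrices,
\[
\tr(XX^{\ti})I=XX^{\ti}+\adj(X)^{\ti}\adj(X),
\]
where $\adj$ is the adjugate. We will see that larger matrices satisfy no identity of this kind, even with denominators. For $n=3,4$ one additional weight is enough. With $a=\Xi_1-\Xi_1^{\ti}$ we have
\[
\cP=\cQ\big(1,\tr(aa^{\ti})\big)\quad\text{for }n=3,\qquad \cP=\cQ(1,\det a)\quad\text{for }n=4;
\]
see Examples \ref{x:3} and \ref{x:4}. For $n=5$ four weights are needed.
\end{exa*}

\subsection{Main results and reader's guide}

Section \ref{s:prelim} collects the facts about hermitian forms and generic matrices that we use. In Section \ref{s:lower} we disprove the conjecture in all degrees $n\ge3$.

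\begin{thmA}\label{A}
For every $n\ge3$, the totally positive element $\tr(\Xi_1\Xi_1^{\ti})$ is not a sum of hermitian squares in $\USA_n$.
\end{thmA}

The proof (Theorem \ref{t:counter}) follows the action of diagonal sign matrices on leading monomials. It does not depend on whether $\USA_n$ splits. The same method gives the lower bound in our main result.

\begin{thmA}\label{B}
The least $k$ such that $\cP=\cQ(w_1,\dots,w_k)$ for some $w_1,\dots,w_k\in\USA_n$ is
\[
k=\left\lceil\frac{2^{n-1}}{n}\right\rceil .
\]
One may take $w_1=1$.
\end{thmA}

Theorem \ref{B} is the case $m=0$ of the following Positivstellensatz, proved as Theorem \ref{t:main}.

\begin{thmA}\label{C}
Let $s_1,\dots,s_m\in\USA_n$ be symmetric and invertible, and let $k=\lceil 2^{n(m+1)-1}/n\rceil$. There is a list of weights $w_1,\dots,w_k$, beginning with $1,s_1,\dots,s_m$, such that for every symmetric $a\in\USA_n$,
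\[
a\succeq0\ \text{ on }\ \{X\colon s_1(X)\succ0,\dots,s_m(X)\succ0\}\quad\iff\quad a\in\cQ(w_1,\dots,w_k).
\]
If $m\le g$ and $s_j=\Xi_j+\Xi_j^{\ti}$, then no shorter list of weights has this property.
\end{thmA}

For $n=1$ the formula gives $2^m$, the number of products of constraints in a commutative preordering. The upper bound is proved in Section \ref{s:upper}, and it holds in every algebra with involution of the first kind in characteristic zero. We construct a small hermitian form whose signature is maximal at the relevant orderings and zero at all others. The local-global principle of Lewis and Unger \cite{LU} then shows that its values generate all positive elements.

Theorem \ref{C} concerns strict inequalities, so it does not contain the Krivine--Stengle theorem for closed sets in \cite[Theorem B]{KSV}. However, Corollary \ref{c:ks} shows that certificates of that type also need exponentially many weights.

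The weights of Procesi and Schacher are central, and Section \ref{s:central} treats this restriction. Let $\cov(r)$ be the least size of a set $C\subseteq\FF_2^r$ such that every vector differs from some member of $C$ in at most one coordinate.

\begin{thmA}\label{D}
The least number of central weights that generate $\cP$ lies between $\cov(n-1)$ and $n2^{n-1}$. It equals $\cov(n-1)$ if $n$ is odd or $n\in\{2,4\}$.
\end{thmA}

See Theorem \ref{t:central} and Example \ref{x:4} for the proof. The known values of $\cov$ \cite{CHLL} give the following table.
\[
\begin{array}{l|cccccccc}
n&2&3&4&5&6&7&8&9\\\hline
\text{weights}&1&2&2&4&6&10&16&29\\
\text{central weights}&1&2&2&4&\ge7&12&\ge16&32
\end{array}
\]

The proofs also apply to complex and quaternionic matrices, that is, to the universal algebras with unitary and symplectic involution.

\begin{thmA}\label{E}
For complex and for quaternionic $n\times n$ matrices, the universal Procesi--Schacher conjecture holds for $n=2$ and fails for all $n\ge3$. Theorems \ref{B} and \ref{C} hold for quaternionic matrices of every size, and for complex matrices if $n$ is a power of $2$. In the remaining complex cases their lower bounds hold, and $2^{n(m+1)-1}$ weights suffice.
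\end{thmA}

We do not determine the exact number in these remaining complex cases, nor the exact number of central weights for even $n\ge6$. Finally, we translate Theorem \ref{B} to polynomials. The result sharpens the real case of the Positivstellensatz in \cite[Section 5]{KU}.

\begin{cor*}
Let $k=\lceil2^{n-1}/n\rceil$. There are symmetric $w_1,\dots,w_k\in\R\langle x,x^*\rangle$ with the following property. A symmetric $f\in\R\langle x,x^*\rangle$ is positive semidefinite on $\M_n(\R)^g$ if and only if
\[
c^2f=\sum_{j=1}^k\sum_i h_{ij}^*w_jh_{ij}\quad\text{on }\M_n(\R)^g
\]
for some polynomials $h_{ij}$ and some central polynomial $c$ that does not vanish identically on $\M_n(\R)^g$. No shorter list has this property.
\end{cor*}

\begin{proof}
Every element of $\USA_n$ has the form $c^{-2}f$, with $f$ a polynomial and $c$ a nonzero central polynomial in the generic matrices and their transposes. Both statements follow from Theorem \ref{B} by clearing denominators.
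\end{proof}

\section{Preliminaries}\label{s:prelim}

General references for the first two subsections are \cite{KMRT} and \cite[Sections 2 and 3]{AU1}.

\subsection{Hermitian modules}

Let $F$ be a field of characteristic $0$. An {\bf algebra with involution} $(A,\sigma)$ over $F$ is a finite-dimensional simple $F$-algebra with an involution whose symmetric central elements form $F$. Put $\delta=1,2,4$ according as $\sigma$ is orthogonal, unitary or symplectic, and write $\dim_FA=\delta n^2$. The {\bf size} of a right $A$-module $U$ is $\dim_FU/(\delta n)$, so $A$ has size $n$.

Let $\tr(x)\in F$ be the trace of left multiplication by $x$, divided by $\delta n$. On real, complex or quaternionic matrices this is the real part of the usual trace. The sets $\cQ(w_1,\dots,w_k)\subseteq A$ are defined as in the introduction. A subscript $E$ denotes scalar extension to $E$.

A {\bf hermitian module} is a finitely generated right $A$-module $U$ with a nonsingular hermitian form $h\colon U\times U\to A$. Its {\bf trace form} is the quadratic form $y\mapsto\tr h(y,y)$ over $F$. Let $\Sigma(U)$ be the set of finite sums of values $h(y,y)$. For symmetric invertible $s_j$, let $\langle s_1,\dots,s_r\rangle$ be the module $A^r$ with the form $\sum_jy_j^\sigma s_jz_j$.

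\begin{lem}\label{l:gen}
If $U$ has size at most $kn$, then $\Sigma(U)=\cQ(w_1,\dots,w_k)$ for some symmetric $w_j\in A$.
\end{lem}

\begin{proof}
By Morita theory and diagonalization, $U$ is an orthogonal sum of simple modules or, if $A$ is split and $\sigma$ is symplectic, of hyperbolic modules of size $1$. In both cases the summands have a common size that divides $n$. Group them into $k$ modules of size at most $n$. Each of these is a quotient of $A$, so $U=y_1A\perp\dots\perp y_kA$. Take $w_j=h(y_j,y_j)$.
\end{proof}

We call $A$ {\bf standard} if $A\cong\M_n(\Delta)$ for a division algebra $\Delta$ of dimension $\delta$ over $F$. Then $\Delta$ is $F$, a quadratic field extension or a quaternion algebra. If $*$ is the conjugate transpose, we may assume that
\[
x^\sigma=D^{-1}x^*D,\qquad D=\diag(D_1,\dots,D_n),\quad D_a\in F^\times .
\]
For $b\in F^\times$ let $[b]$ be the module of rows $\Delta^{1\times n}$ with the form $D^{-1}y^*bz$. It has size $1$, and up to isometry it depends only on the square class of $b$. Every hermitian module over a standard algebra is an orthogonal sum of modules $[b]$. For instance, $\langle c\rangle=[cD_1]\perp\dots\perp[cD_n]$ for $c\in F^\times$.

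\subsection{Signatures and positivity}

Let $P$ be an ordering of $F$ with real closure $R$. It is {\bf nil} if $A_R$ is not a standard simple algebra. In that case $U\perp U$ is hyperbolic for every hermitian module $U$ over $A_R$, and we set $\sign U=0$.

If $P$ is not nil, every hermitian module over $A_R$ is $p\times[1]\perp q\times[-1]$ for unique $p,q$, and we set $\sign U=p-q$. A different presentation of $(A_R,\sigma)$ can at most exchange the classes $[1]$ and $[-1]$. We fix one presentation for each $P$. For $U$ over $A$ we write $\sign_PU=\sign U_R$.

\begin{thm}[{Lewis and Unger \cite[Theorem 4.1]{LU}}]\label{t:LU}
A hermitian module $U$ over $(A,\sigma)$ has a hyperbolic multiple $\ell\times U$, $\ell\ge1$, if and only if $\sign_PU=0$ for all orderings $P$ of $F$.
\end{thm}

Let $E/F$ be finite and let $U$ be a hermitian module over $A_E$. Composing its form with the trace of $E/F$ gives a hermitian module $\Tr_{E/F}U$ over $A$, whose size is $[E:F]$ times that of $U$. We use the Knebusch trace formula \cite{AU1} in the form
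\begin{equation}\label{e:ktf}
\sign_P\Tr_{E/F}U=\sum_{\rho\colon E\to R}\sign(U\otimes_\rho R),
\end{equation}
where $\rho$ runs over the $F$-embeddings. It follows by decomposing $E\otimes_FR$ into copies of $R$ and $R(\sqrt{-1})$. The latter contribute nothing, since $U\perp U$ is hyperbolic over them.

The trace form of $[b]$ is $\sum_abD_a^{-1}|y_a|^2$. Hence the trace form of $\langle1\rangle$ is positive definite at $P$ exactly when $P$ is not nil and $D$ is definite. At such orderings we always choose a presentation with $D=I$.

Let $S=\{s_1,\dots,s_m\}$ consist of symmetric invertible elements, and put
\[
W=\langle1,s_1,\dots,s_m\rangle,\qquad N=n(m+1).
\]
Let $Y_S$ be the set of orderings at which the trace form of $W$ is positive definite. The preceding paragraph shows that
\begin{equation}\label{e:Y}
P\in Y_S\iff\sign_PW=N\iff\sign_PW=\pm N .
\end{equation}
Let $\cP(S)$ be the set of symmetric $a\in A$ such that $x\mapsto\tr(x^\sigma ax)$ is positive semidefinite at every $P\in Y_S$. The elements of $\cP=\cP(\emptyset)$ are totally positive in the sense of \cite{PS}.

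\subsection{Generic matrices}

Let $\K\in\{\R,\C,\HH\}$, $\delta=\dim_\R\K$ and $n\ge2$. Let $\xi$ be the real coordinates on $\M_n(\K)^g$, and let $\Xi_j\in\M_n(\K\otimes\R[\xi])$ be the generic matrices. A {\bf word} is a product of the $\Xi_j$, the $\Xi_j^*$ and, if $\K=\C$, the scalar $i$. Let $T_n\subset\R[\xi]$ be the $\R$-algebra generated by the traces $\tr$ of words, and let $Z_n$ be its field of fractions. Let $\TT_n$ and $\USA_n$ be the spans of the words over $T_n$ and $Z_n$, respectively. For $\K=\R$ this agrees with the definition in the introduction; see \cite[Theorem 20.1]{Pro} and \cite[Section 2.2]{KSV}. Every $x\in\USA_n$ satisfies
\begin{equation}\label{e:conc}
x(uXu^*)=u\,x(X)\,u^*\qquad\text{for all unitary }u\in\M_n(\K).
\end{equation}

\begin{lem}\label{l:usa}
We have $\USA_n\otimes_{Z_n}\R(\xi)=\M_n(\K\otimes\R(\xi))$. Thus $(\USA_n,*)$ is an algebra with involution of size $n$ over $Z_n$. It is orthogonal, unitary or symplectic for $\K=\R,\C,\HH$, respectively.
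\end{lem}

\begin{proof}
Choose $X$ such that $X+X^*=\diag(1,\dots,n)$ and the superdiagonal entries of $X-X^*$ are $1$. If $\K=\HH$, let the first two diagonal entries of $X-X^*$ be $i$ and $j$. The words in $X,X^*$ then span $\M_n(\K)$ over $\R$. So some words $b_1,\dots,b_{\delta n^2}$ form an $\R(\xi)$-basis of $\M_n(\K\otimes\R(\xi))$. Their Gram matrix $(\tr(b_p^*b_q))$ is invertible and has entries in $T_n$. By Cramer's rule, every element of $\USA_n$ has coordinates in $Z_n$ with respect to this basis.
\end{proof}

For $S\subset\USA_n$ as above, let $K_S^>$ be the open set of all $X\in\M_n(\K)^g$ at which every $s\in S$ is defined and positive definite. The next lemma extends \cite[Lemma 5.3]{KU} to constraints, by the same transfer argument.

\begin{lem}\label{l:points}
A symmetric $a\in\USA_n$ lies in $\cP(S)$ if and only if $a(X)\succeq0$ at all $X\in K_S^>$ where $a$ is defined.
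\end{lem}

\begin{proof}
By continuity, the second condition may be tested outside the zero set of any nonzero polynomial. After multiplying by squares from $T_n$, we may therefore assume $S\cup\{a\}\subset\TT_n$.

Suppose $a(X)\not\succeq0$ for some $X\in K_S^>$. We may assume that the $b_p(X)$ form a basis of $\M_n(\K)$. The Gram matrices $(\tr(b_p^*sb_q))$, for $s\in S\cup\{1\}$, are positive definite at $X$. Also $\tr(x^*ax)$ is negative at $X$ for some real combination $x$ of the $b_p$. Choose an ordering of $\R(\xi)$ in which every polynomial that is positive at $X$ is positive. Its restriction to $Z_n$ lies in $Y_S$ and shows that $a\notin\cP(S)$.

Conversely, suppose that $\tr(x^*ax)$ is not positive semidefinite at $P\in Y_S$, and let $R$ be the real closure. There is an $R$-linear $*$-isomorphism from $(\USA_n)_R$ onto $\M_n(\K\otimes_\R R)$. If $\K=\C$, we arrange that it fixes $i$ by conjugating entries if necessary. Let $X$ be the image of $(\Xi_1,\dots,\Xi_g)$. The isomorphism preserves $\tr$, so it maps each $f\in\TT_n$ to $f(X)$. Hence $s(X)\succ0$ for $s\in S$ and $a(X)\not\succeq0$. Tarski's transfer principle gives such a point over $\R$.
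\end{proof}

\section{Counterexamples and lower bounds}\label{s:lower}

In this section $\K$ is any of $\R,\C,\HH$. Our argument is a form of the valuation argument in \cite[Section 3]{KU}, carried out directly on the entries of generic matrices. A related use of elementary abelian $2$-groups appears in Br\"ocker's count of the inequalities that describe orbit spaces \cite{Bro}; see also \cite{MRS}.

\subsection{Parities and types}

Let $\eta$ be a finite set of variables, each with an assigned {\bf parity} in $\FF_2^N$. Let $\varepsilon\in\{\pm1\}^N$ multiply a variable of parity $\pi$ by $\varepsilon^\pi=\prod_a\varepsilon_a^{\pi_a}$. An element of $\K\otimes\R(\eta)$ {\bf has parity $\pi$} if every $\varepsilon$ multiplies it by $\varepsilon^\pi$. In particular, every Laurent monomial has a parity.

Fix a monomial order. The leading term of a quotient of polynomials is the quotient of their leading terms. Call $f\in\R(\eta)$ {\bf positive} if it is nonzero, and nonnegative wherever it is defined. By Artin's theorem, such an $f$ is a sum of squares. Its leading coefficient is therefore positive, and its leading monomial is $\mu^2$ for a Laurent monomial $\mu$. The {\bf type} $\tau(f)\in\FF_2^N$ is the parity of $\mu$.

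\begin{lem}\label{l:type}
Let $f_1,\dots,f_r$ be positive.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\tau(f_1f_2)=\tau(f_1)+\tau(f_2)$.
\item $\tau(f_1+\dots+f_r)=\tau(f_i)$ for some $i$.
\item If $0\ne y\in\K\otimes\R(\eta)$ has parity $\pi$, then $\tau(|y|^2)=\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Leading monomials are multiplicative, which gives (1). Positive leading coefficients cannot cancel, which gives (2). The group only changes the signs of monomials, so it commutes with taking leading terms. Thus the leading monomial of each nonzero real coordinate of $y$ has parity $\pi$, and (3) follows from (2).
\end{proof}

\subsection{The counterexample}

Take $\eta=\xi$ and $N=n$. Give the coordinates of $(\Xi_j)_{ab}$ the parity $e_a+e_b$, where $e_1,\dots,e_n$ is the standard basis of $\FF_2^n$. The group then acts by conjugation with diagonal sign matrices. By \eqref{e:conc},
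\begin{equation}\label{e:par}
x_{ab}\ \text{ has parity }\ e_a+e_b\qquad\text{for all }x\in\USA_n .
\end{equation}

\begin{thm}\label{t:counter}
If $n\ge3$, then $\tr(\Xi_1\Xi_1^*)\in\cP\setminus\cQ(1)$.
\end{thm}

\begin{proof}
The element $c=\tr(\Xi_1\Xi_1^*)$ is the sum of the squares of the coordinates of $\Xi_1$, so $c\in\cP$. Use a lexicographic order whose largest variable is the real part of $(\Xi_1)_{23}$. Then $\tau(c)=e_2+e_3$. Suppose $c=\sum_ix_i^*x_i$ with $x_i\in\USA_n$. Comparing $(1,1)$-entries gives $c=\sum_{i,a}|(x_i)_{a1}|^2$. By Lemma \ref{l:type} and \eqref{e:par}, $\tau(c)=e_a+e_1$ for some $a$. But $e_a+e_1\neq e_2+e_3$ for every $a$.
\end{proof}

\subsection{Counting types}

Let $0\le m\le g$, let $s_j=\Xi_j+\Xi_j^*$ for $1\le j\le m$, and let $S=\{s_1,\dots,s_m\}$. Take new generic matrices $B_1,\dots,B_m,C_1,\dots,C_g$ with coordinates $\eta$, and substitute
\[
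\Xi_j=\tfrac12(B_j^*B_j+C_j-C_j^*)\quad(j\le m),\qquad \Xi_j=C_j\quad(j>m).
\]
The image of this polynomial map contains the nonempty open set $K_S^>$, so we obtain an embedding $\R(\xi)\subseteq\R(\eta)$. Put $s_0=B_0=I$. Then $s_j=B_j^*B_j$ for $0\le j\le m$. A generic real point $\eta$ is mapped into $K_S^>$. By Lemma \ref{l:points}, the elements of $\cP(S)$ are therefore positive semidefinite functions of $\eta$.

Let $N=n(m+1)$. Denote the standard basis of $\FF_2^N$ by $e_{j,a}$, where $0\le j\le m$ and $1\le a\le n$, and write $e_a=e_{0,a}$. Give the coordinates of $(B_j)_{ab}$ the parity $e_{j,a}+e_b$, and those of $(C_j)_{ab}$ the parity $e_a+e_b$. Thus a tuple $(\varepsilon_0,\dots,\varepsilon_m)$ of diagonal sign matrices acts by
\[
B_j\mapsto\varepsilon_jB_j\varepsilon_0,\qquad C_j\mapsto\varepsilon_0C_j\varepsilon_0 .
\]
It sends $\Xi_j$ to $\varepsilon_0\Xi_j\varepsilon_0$, so \eqref{e:par} remains valid. For $m=0$ this is the setting of the previous subsection. Fix any monomial order.

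\begin{lem}\label{l:few}
For each $w\in\cP(S)$ there is a set $\Theta(w)\subset\FF_2^N$ of at most $n$ vectors that contains the type of every nonzero entry $(x^*wx)_{11}$ with $x\in\USA_n$. If $w\in Z_n\setminus\{0\}$, one may take $\Theta(w)=\{\tau(w)+e_a+e_1\colon1\le a\le n\}$.
\end{lem}

\begin{proof}
We claim that $w=\sum_{a=1}^nd_a\ell_a^*\ell_a$, where each $d_a$ is positive or zero, and $\ell_a$ is a row whose $b$th entry has parity $e_a+e_b$. If $w_{11}=0$, then the first row of $w$ vanishes by semidefiniteness, and we put $d_1=0$, $\ell_1=0$. Otherwise put $d_1=w_{11}$, and let $\ell_1$ be the first row of $w$ divided by $d_1$. The matrix $w-d_1\ell_1^*\ell_1$ is positive semidefinite, its first row and column vanish, and its entries have the parities in \eqref{e:par}. Repeating this step proves the claim.

Now
\[
(x^*wx)_{11}=\sum_ad_a\,|(\ell_ax)_1|^2,
\]
and $(\ell_ax)_1$ has parity $e_a+e_1$. By Lemma \ref{l:type} we may take $\Theta(w)=\{\tau(d_a)+e_a+e_1\colon d_a\ne0\}$. For central $w$, every $d_a$ equals $w$.
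\end{proof}

\begin{lem}\label{l:many}
Every vector in $\FF_2^N$ with an even number of ones is the type of a nonzero element of $T_n\cap\cP(S)$.
\end{lem}

\begin{proof}
Multiplication by the square of an element of $T_n$ does not change types, so we may work in $Z_n\cap\cP(S)$. This set is closed under products. The vectors $e_{j,a}+e_b$ span the space of even vectors, so it suffices to realize each of them.

Fix $j$. Choose a $Z_n$-basis $(u_i)$ of $\USA_n$ that is orthogonal for the form $\tr(x^*s_jy)$. The elements $\alpha_i=\tr(u_i^*s_ju_i)$ are nonzero and lie in $Z_n\cap\cP(S)$. By Lemma \ref{l:usa}, the matrices $B_ju_i$ form an $\R(\eta)$-basis of $\M_n(\K\otimes\R(\eta))$. This basis is orthogonal for $\tr(x^*y)$, with squared lengths $\alpha_i$. Parseval's identity for the $(a,b)$ matrix unit reads
\[
1=\sum_i\alpha_i^{-1}\big(\operatorname{Re}(B_ju_i)_{ab}\big)^2 .
\]
The entry $(B_ju_i)_{ab}$ has parity $e_{j,a}+e_b$. Lemma \ref{l:type} now gives $0=\tau(\alpha_i)+e_{j,a}+e_b$ for some $i$.
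\end{proof}

\begin{thm}\label{t:lower}
Let $S=\{\Xi_j+\Xi_j^*\colon1\le j\le m\}$. If $\cP(S)=\cQ(w_1,\dots,w_k)$, then $kn\ge2^{n(m+1)-1}$.
\end{thm}

\begin{proof}
The $w_i$ belong to $\cP(S)$. By Lemmas \ref{l:type} and \ref{l:few}, every nonzero $(1,1)$-entry of an element of $\cQ(w_1,\dots,w_k)$ has its type in $\Theta=\bigcup_i\Theta(w_i)$. This set has at most $kn$ elements. By Lemma \ref{l:many} it contains all $2^{N-1}$ even vectors.
\end{proof}

The certificates in \cite[Theorem B]{KSV} allow noncentral denominators. Exponential growth persists in that setting.

\begin{cor}\label{c:ks}
Let $w_1=1,w_2,\dots,w_k\in\cP$. Suppose that every $c\in T_n\cap\cP$ satisfies $ct_1=c^{2r}+t_2$ for some $r\ge1$ and $t_1,t_2\in\cQ(w_1,\dots,w_k)$. Then $kn\ge2^{(n-1)/2}$. Moreover, $k\ge2$ if $n\ge4$.
\end{cor}

\begin{proof}
Let $m=0$, and let $\Theta$ be as in the last proof. For $c\ne0$, the $(1,1)$-entries of $c^{2r}+t_2$ and of $t_1$ are nonzero and have types in $\Theta$. So $\tau(c)\in\Theta+\Theta$, and Lemma \ref{l:many} gives $(kn)^2\ge2^{n-1}$. If $k=1$, then $\Theta+\Theta$ consists of the vectors $e_a+e_b$ and misses $e_1+e_2+e_3+e_4$.
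\end{proof}

\section{A Positivstellensatz with the least number of weights}\label{s:upper}

Let $(A,\sigma)$ be an algebra with involution of size $n$ over $F$. Let $S$, $W$, $N$ and $Y_S$ be as in Section \ref{s:prelim}.

\subsection{A signature criterion}

A nonzero hermitian module $\Phi$ is {\bf characteristic for $S$} if $\sign_P\Phi$ equals the size of $\Phi$ for $P\in Y_S$, and equals $0$ for all other orderings. The following criterion adapts the argument of Astier and Unger in \cite[Section 3]{AU2}, where the role of $\Phi$ is played by a Pfister form tensored with a one-dimensional hermitian form.

\begin{prop}\label{p:crit}
If $\Phi$ is characteristic for $S$, then $\cP(S)=\Sigma(\Phi)$.
\end{prop}

\begin{proof}
The trace form of $\Phi$ is positive definite on $Y_S$, and $\tr(x^\sigma h(y,y)x)=\tr h(yx,yx)$. Hence $\Sigma(\Phi)\subseteq\cP(S)$.

Conversely, let $0\neq a\in\cP(S)$. The form $x^\sigma ax'$ makes $U=A/\{x\colon ax=0\}$ a hermitian module that represents $a$. At each $P\in Y_S$ its trace form is positive semidefinite, so its signature equals its size. Diagonalize the trace form of $W$ with entries $\alpha_1,\dots,\alpha_r$, and let $\pi$ be the tensor product of the binary quadratic forms with diagonal $(1,\alpha_i)$. The signature of $\pi$ is $\dim\pi$ on $Y_S$ and $0$ elsewhere. Thus $\pi\otimes U$ is characteristic for $S$.

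Choose $p,q\ge1$ such that $p\times\pi\otimes U$ and $q\times\Phi$ have the same size. Then they have the same signature at every ordering. By Theorem \ref{t:LU} and Witt cancellation,
\[
\ell p\times\pi\otimes U\cong\ell q\times\Phi
\]
for some $\ell\ge1$. The left side represents $a$, since $\pi$ represents $1$. So $a\in\Sigma(\Phi)$.
\end{proof}

\subsection{Odd determinants}

It remains to find a small characteristic module. The model is a real quadratic form of dimension $N$. The sum of its odd exterior powers has dimension $2^{N-1}$, and has signature $0$ unless the form is definite. Exterior powers of hermitian forms have been developed by Garrel \cite{Gar}. To keep the same size for all three types of involution, we instead assemble the module from determinants of sums of eigenspaces.

\begin{lem}\label{l:det}
Assume that the index of $A$ is a power of $2$. Let $E/F$ be finite, and let $U$ be a hermitian module of odd size over $A_E$. There is a hermitian module $U^\flat$ over $A_E$, of size at most $1$, with the following property. For every $F$-embedding of $E$ into a real closure $R$ of $F$ at a non-nil ordering,
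\[
U_R\cong p\times[1]\perp q\times[-1]\quad\Longrightarrow\quad U^\flat_R\cong[(-1)^q].
\]
\end{lem}

\begin{proof}
If there is no such embedding, take $U^\flat=0$. Otherwise $A_E$ is simple, and its index $e$ is a power of $2$. A simple $A_E$-module has size $e$ in the orthogonal and unitary cases. In the symplectic case it has size $e/2$, and $e\ge2$ because $A_R$ is not split. This size divides the odd size of $U$, so it equals $1$. Hence $A_E$ is standard, and $U\cong[b_1]\perp\dots\perp[b_r]$ with $r$ odd. Put $U^\flat=[b_1\cdots b_r]$.

The assertion is clear for the presentation of $A_R$ inherited from $A_E$. Since $p+q$ is odd, it says that $U_R^\flat$ is the class that occurs in $U_R$ an odd number of times. This statement does not depend on the presentation.
\end{proof}

Fix an algebraic closure $\Omega$ of $F$, and take all real closures inside $\Omega$.

\begin{lem}\label{l:eig}
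The module $W$ has a self-adjoint endomorphism $b$ such that $W_\Omega$ is the orthogonal sum of $N$ eigenspaces $W_\lambda$ of $b$, each of size $1$. Let $R$ be the real closure at a non-nil ordering, and let $\lambda\notin R$ be an eigenvalue with conjugate $\bar\lambda$ over $R$. Then the $R$-form of $W_\lambda\oplus W_{\bar\lambda}$ is isometric to $[1]\perp[-1]$.
\end{lem}

\begin{proof}
The algebra $\End_AW$ with the adjoint involution has size $N$ and the same type as $\sigma$. For a symmetric element $b$, let $\chi_b\in F[t]$ be its reduced characteristic polynomial. In the symplectic case take instead the monic square root of that polynomial \cite[Proposition 2.9]{KMRT}. Then $\chi_b$ has degree $N$ and annihilates $b$.

The discriminant of $\chi_b$ is a polynomial function of $b$. It is nonzero, as one sees from diagonal matrices over $\Omega$. Since $F$ is infinite, $\chi_b$ is separable for some $b$. The eigenspaces of this $b$ have size $1$, and they are orthogonal because $b$ is self-adjoint.

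Write $\lambda=\alpha+\beta\sqrt{-1}$ with $\alpha,\beta\in R$. On the $R$-form of $W_\lambda\oplus W_{\bar\lambda}$, the operator $v=(b-\alpha)/\beta$ is self-adjoint and satisfies $v^2=-1$. Hence $h(vy,vz)=-h(y,z)$. So this module has size $2$ and signature $0$.
\end{proof}

\begin{prop}\label{p:char}
If the index of $A$ is a power of $2$, then there is a hermitian module $\Phi=W\perp\Phi'$ of size at most $2^{N-1}$ with
\[
\sign_P\Phi=\begin{cases}2^{N-1}&P\in Y_S,\\0&P\notin Y_S.\end{cases}
\]
In particular, $\Phi$ is characteristic for $S$.
\end{prop}

\begin{proof}
Take $b$ from Lemma \ref{l:eig}, and let $\Lambda\subset\Omega$ be its set of eigenvalues. For $I\subseteq\Lambda$, let $E_I$ be the fixed field of the stabilizer of $I$ in $\Gal(\Omega/F)$. The kernel $W_I$ of $\prod_{\lambda\in I}(b-\lambda)$ is a hermitian module of size $|I|$ over $A_{E_I}$. Define
\[
\Phi=W\perp\Phi',\qquad \Phi'=\mathop{\perp}_{I}\ \Tr_{E_I/F}\,W_I^\flat,
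\]
where $I$ runs through representatives of the Galois orbits of subsets of odd cardinality at least $3$. The degree $[E_I:F]$ is the length of the orbit of $I$. So the size of $\Phi$ is at most the number of all odd subsets of $\Lambda$, which is $2^{N-1}$.

At a nil ordering there is nothing more to prove. Let $P$ be non-nil, with real closure $R$. Call $J\subseteq\Lambda$ {\bf stable} if it is invariant under conjugation over $R$. For stable $J$, let $q(J)$ be the multiplicity of $[-1]$ in $(W_J)_R$. The function $q$ is additive on disjoint stable sets. By Lemma \ref{l:eig}, it takes the value $1$ on each pair of nonreal conjugate eigenvalues. These pairs contribute nothing to the signature of $W$, so
\[
\sign_PW=\sum_{\lambda\in\Lambda\cap R}(-1)^{q(\{\lambda\})}.
\]
The $F$-embeddings $E_I\to R$ correspond to the stable sets $J$ in the orbit of $I$. The embedding that belongs to $J$ carries $W_I$ to $(W_J)_R$. By \eqref{e:ktf} and Lemma \ref{l:det},
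\begin{equation}\label{e:sum}
\sign_P\Phi=\sum_{J\text{ stable},\ |J|\text{ odd}}(-1)^{q(J)} .
\end{equation}

Suppose that some eigenvalue $\lambda$ is not in $R$. Adding or removing $\{\lambda,\bar\lambda\}$ pairs off the terms of \eqref{e:sum} with opposite signs, so $\sign_P\Phi=0$. In this case $|\sign_PW|<N$, and therefore $P\notin Y_S$ by \eqref{e:Y}.

Suppose that $\Lambda\subset R$, and put $d_\lambda=(-1)^{q(\{\lambda\})}$. Then \eqref{e:sum} becomes
\[
\sign_P\Phi=\frac12\Big(\prod_{\lambda\in\Lambda}(1+d_\lambda)-\prod_{\lambda\in\Lambda}(1-d_\lambda)\Big).
\]
This vanishes unless all $d_\lambda$ are equal. By \eqref{e:Y}, they are equal exactly when $P\in Y_S$. In that case they are all $1$, and the signature is $2^{N-1}$.

Finally, a signature never exceeds the size. So $\Phi$ is characteristic.
\end{proof}

\subsection{Stellens\"atze}

Recall that the index of $A$ is a power of $2$ whenever $\sigma$ is of the first kind \cite[Corollary 2.8]{KMRT}.

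\begin{thm}\label{t:upper}
Let $(A,\sigma)$ have size $n$, let $S$ consist of $m$ symmetric invertible elements, and let $N=n(m+1)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If the index of $A$ is a power of $2$, then $\cP(S)=\cQ(w_1,\dots,w_k)$ for $k=\lceil2^{N-1}/n\rceil$ and a list of weights beginning with $1,s_1,\dots,s_m$.
\item For any index, $\cP(S)$ is generated by at most $2^{N-1}$ weights.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Propositions \ref{p:crit} and \ref{p:char},
\[
\cP(S)=\Sigma(W)+\Sigma(\Phi')=\cQ(1,s_1,\dots,s_m)+\Sigma(\Phi').
\]
The size of $\Phi'$ is at most $2^{N-1}-N\le(k-m-1)n$. Now apply Lemma \ref{l:gen}.

(2) By (1), we may assume that $\sigma$ is unitary and $n\ge2$. If $Y_S=\emptyset$, then $\cP(S)$ is the set of all symmetric elements, which is $\cQ(1,-1)$. So assume $Y_S\ne\emptyset$.

Apply Lemma \ref{l:eig} to the module $\langle1\rangle$, and let $\Lambda_0$ be the resulting set of $n$ eigenvalues. For $\lambda\in\Lambda_0$, the eigenspace is a module of size $1$ over $A_{F(\lambda)}$. Hence this algebra is split if it is simple. In that case let $\Phi_\lambda$ be the module given by Proposition \ref{p:char} over $F(\lambda)$. Otherwise put $\Phi_\lambda=0$. Let $\Psi$ be the orthogonal sum of the modules $\Tr_{F(\lambda)/F}\Phi_\lambda$, with one $\lambda$ from each Galois orbit. Its size is at most $n2^{N-1}$.

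By \eqref{e:ktf}, $\sign_P\Psi=0$ for $P\notin Y_S$. For $P\in Y_S$ the module $\langle1\rangle$ has signature $n$, so all of $\Lambda_0$ is real by Lemma \ref{l:eig}. Thus $\sign_P\Psi=n2^{N-1}$, and $\Psi$ is characteristic. Proposition \ref{p:crit} and Lemma \ref{l:gen} finish the proof.
\end{proof}

\begin{thm}\label{t:main}
Let $\K=\R$ or $\K=\HH$, or let $\K=\C$ and $n$ be a power of $2$. Let $S\subset\USA_n$ consist of $m$ symmetric invertible elements. Then the set of elements that are positive semidefinite on $K_S^>$ is generated by $\lceil2^{n(m+1)-1}/n\rceil$ weights, among them $1$ and the elements of $S$. For $S=\{\Xi_j+\Xi_j^*\colon1\le j\le m\}$, and in particular for $S=\emptyset$, this number is the least possible.
\end{thm}

\begin{proof}
In these cases the index of $\USA_n$ is a power of $2$. Combine Lemma \ref{l:points} with Theorems \ref{t:upper}(1) and \ref{t:lower}.
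\end{proof}

This proves Theorems \ref{B} and \ref{C}. For $n=2$ and $S=\emptyset$ it gives $\cP=\cQ(1)$ for all three choices of $\K$, which also follows from \cite{PS} and \cite[Section 4]{KU}. Together with Theorems \ref{t:counter}, \ref{t:lower} and \ref{t:upper}(2), it proves Theorem \ref{E}.

\section{Central weights and covering codes}\label{s:central}

\begin{thm}\label{t:central}
Let $\nu$ be the least number of elements of $Z_n$ that generate $\cP\subset\USA_n$ as weights.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\nu\ge\cov(n-1)$ for every $\K$.
\item $\nu\le\delta n2^{n-1}$ for $\K\in\{\R,\HH\}$.
\item $\nu=\cov(n-1)$ for $\K\in\{\R,\HH\}$ and odd $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\cP=\cQ(c_1,\dots,c_k)$ with nonzero $c_i\in Z_n$. By Lemmas \ref{l:type}, \ref{l:few} and \ref{l:many}, every even vector in $\FF_2^n$ has the form $\tau(c_i)+e_a+e_1$. So every odd vector has the form $\tau(c_i)+e_a$. Deleting the last coordinate maps the odd vectors onto $\FF_2^{n-1}$. Hence every vector of $\FF_2^{n-1}$ differs in at most one coordinate from one of the $k$ shortened vectors $\tau(c_i)$.

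(2) Take $\Phi$ from Proposition \ref{p:char} with $S=\emptyset$. Diagonalize its trace form with entries $c_1,\dots,c_k$, where $k\le\delta n2^{n-1}$. This quadratic form is positive definite on $Y_\emptyset$. At any other ordering its signature is $0$, because a multiple of $\Phi$ becomes hyperbolic over the real closure. So the hermitian module $\langle c_1,\dots,c_k\rangle$ is characteristic, and Proposition \ref{p:crit} applies.

(3) The index of $\USA_n$ is a power of $2$ that divides its degree. For $\K=\R$ it is therefore $1$. For $\K=\HH$ it is $2$, since the algebra is not split by Lemma \ref{l:usa}. Thus $\USA_n$ is standard. Scale $D$ so that $D_n=1$, and put $D^v=\prod_{a<n}D_a^{v_a}$ for $v\in\FF_2^{n-1}$.

Let $\Phi$ be the orthogonal sum of all $[D^v]$. At a non-nil ordering, its signature in this presentation is $\prod_{a<n}(1+\sign D_a)$. So $\Phi$ is characteristic, and $\cP=\Sigma(\Phi)$.

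Let $C\subseteq\FF_2^{n-1}$ attain $\cov(n-1)$. For $c\in C$, the module $\langle D^c\rangle=[D^cD_1]\perp\dots\perp[D^cD_n]$ contains $[D^v]$ whenever $v$ differs from $c$ in at most one coordinate. Therefore $\cP\subseteq\cQ(D^c\colon c\in C)$. The reverse inclusion holds because each $D^c$ is positive on $Y_\emptyset$.
\end{proof}

\begin{rem}
The number $\lceil2^{n-1}/n\rceil$ in Theorem \ref{B} is the sphere-covering lower bound for $\cov(n-1)$. Noncentral weights always attain this bound. Central weights already miss it for $n=6$ and $n=7$.
\end{rem}

\section{Examples}\label{s:exa}

In this section $\K=\R$ and $a=\Xi_1-\Xi_1^{\ti}$. In low degrees, Proposition \ref{p:crit} gives optimal weights in closed form.

\begin{exa}\label{x:3}
Let $n=3$ and $c=\tr(aa^{\ti})$. The adjugate of $a$ is $\frac c2-aa^{\ti}\in\USA_3$. We claim that
\[
\cP=\cQ(1,\adj a)=\cQ(1,c).
\]
Write $\USA_3=\M_3(Z_3)$, with the involution given by $D$. The matrix $Da$ is nonzero and skew-symmetric in the ordinary sense, so $\adj(Da)=vv^*$ for a nonzero column $v$. Hence
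\[
\adj a=D^{-1}y^*(\det D)^{-1}y,\qquad y=v^*D .
\]
The row $y$ generates the simple module $[(\det D)^{-1}]\cong[\det D]$. Therefore $\cQ(1,\adj a)=\Sigma(\langle1\rangle\perp[\det D])$.

If $d_1,d_2,d_3$ are the signs of the $D_i$ at an ordering, this module has signature $d_1+d_2+d_3+d_1d_2d_3$. That is $\pm4$ if the signs agree, and $0$ otherwise. So the module is characteristic, which proves the first equality. The second follows from $\adj a=2c\,(c^{-1}\adj a)^2$ and $c\in\cP$.
\end{exa}

\begin{exa}\label{x:4}
Let $n=4$. Then $\det a$ is a nonzero element of $Z_4$. Consider a non-nil ordering at which $D$ has $q$ negative entries. Since $Da$ is skew-symmetric, $\det(Da)$ is a square, so $\det a$ has sign $(-1)^q$. The module $\langle1,\det a\rangle$ therefore has signature
\[
(4-2q)\big(1+(-1)^q\big),
\]
which vanishes for $q=1,2,3$. Hence this module is characteristic, and
\[
\cP=\cQ(1,\det a).
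\]
By Theorem \ref{t:counter}, $\det a$ is not a sum of hermitian squares in $\USA_4$, although it is the square of the Pfaffian in $\R[\xi]$. Since $\cov(3)=2$ and $\cov(1)=1$, this completes the proof of Theorem \ref{D}.
\end{exa}

\begin{exa}
Let $n=2$ and $S=\{s\}$ with $s=\Xi_1+\Xi_1^{\ti}$. At a non-nil ordering, $W=\langle1,s\rangle$ corresponds to the quadratic form with matrix $D\oplus Ds$. Its determinant has the sign of $\det s$. The computation in Example \ref{x:4} shows that $W\perp(\det s)W$ is characteristic for $S$. Thus
\[
\cP(S)=\cQ\big(1,\ s,\ \det s,\ (\det s)s\big).
\]
By Theorem \ref{t:lower}, no three weights generate this set.
\end{exa}

\end{document}
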